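\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}[theorem]{Open Problem}
\newcommand{\ECC}{\mathsf{ECC}}
\newenvironment{protocol}[1]
 {\begin{tcolorbox}[breakable,enhanced,colback=blue!4]\small
  \begin{center}\textbf{\underline{#1}}\end{center}}
 {\end{tcolorbox}}

\begin{document}
\title{The Optimal Error Resilience of Interactive Coding\\ with Adaptive Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Alice and Bob want to exchange their private inputs over a channel on which an adversary corrupts some of the symbols. When the length of the protocol and the order of speaking are both fixed, the threshold for the tolerable fraction of corruptions is $\frac14$~\cite{BR11}.

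Gupta and Zhang~\cite{GZ23} introduced the \emph{full termination model}. Here the order of speaking is still fixed, but each party may leave at any time, and the adversary's budget is proportional to the time at which the second party leaves. They showed that the threshold in this model lies between $\frac1{2+\sqrt2}\approx0.2929$ and $0.358$, and asked for its value.

We show that the threshold is exactly $\frac13$.

\begin{itemize}
\item For \emph{message exchange}, we give a protocol resilient to a $\frac13-\epsilon$ fraction of errors. It has three messages, linear length and a constant-size alphabet. We also prove that no protocol is resilient to a $\frac13$ fraction of errors, whatever its length or number of messages, once the inputs are long compared with a channel symbol.
\item For \emph{general interactive protocols}, we give a simulation of linear length that is resilient to a $\frac1{2+\sqrt2}-\epsilon$ fraction of errors. This answers a second question of~\cite{GZ23}, which asked whether such a simulation can beat $\frac14$.
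\end{itemize}

\thispagestyle{empty}
\newpage
\tableofcontents
\newpage

\section{Introduction}

Interactive coding, which began with the work of Schulman~\cite{Sch96}, studies how to protect a conversation from noise. Its most basic task is \emph{message exchange}: Alice holds $x\in\{0,1\}^n$, Bob holds $y\in\{0,1\}^n$, and each must learn the other's input. A solution lets them compute any function of $(x,y)$.

Braverman and Rao~\cite{BR11} showed that over a large alphabet, protocols with a fixed length and speaking order can tolerate any fraction of errors below $\frac14$, and no more. Agrawal, Gelles and Sahai~\cite{AGS16} showed that this barrier can be passed if the parties may choose when to stop. A party who has seen a lot of noise can end the conversation before the adversary earns more budget. In this paper we determine how much this freedom is worth.

\subsection{The Full Termination Model}

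We work in the model of Gupta and Zhang~\cite{GZ23}. Every round has a speaker who is fixed in advance. Either party may terminate at any time, and must then give its output. The later rounds of that party carry a silence symbol $\emptyset$, which can be corrupted like any other symbol. The noise rate is the fraction of corrupted rounds up to the time when \emph{both} parties have terminated. Listening therefore adds to the adversary's budget just as speaking does.

Gupta and Zhang gave a protocol with resilience $\frac1{2+\sqrt2}-\epsilon$ and proved that resilience $0.358$ is impossible. To our knowledge, neither bound has been improved since. Their first open problem asks for the optimal constant. We improve both bounds to $\frac13$.

\begin{theorem}\label{thm:lower}
For every $\epsilon>0$ and $n\ge1$, there is a message exchange protocol in the full termination model that is resilient to a $\frac13-\epsilon$ fraction of errors. It has at most $18n$ rounds and an alphabet of size $2^{O(1/\epsilon^2)}$.
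\end{theorem}

\begin{theorem}\label{thm:upper}
Let $\Sigma$ be a finite alphabet and let $n\ge2\log_2(|\Sigma|+1)+2$. In the full termination model, no protocol over $\Sigma$ for exchanging $n$-bit inputs is resilient to a $\frac13$ fraction of errors.
\end{theorem}

In our protocol Alice speaks, then Bob, then Alice again. Three messages are necessary, since~\cite{GZ23} shows that two cannot beat $\frac1{2+\sqrt2}$. Some condition on $n$ is needed in Theorem~\ref{thm:upper} because of rounding: if an input fits in one symbol, there is a two-round protocol, and a third of two rounds does not pay for one corruption.

\subsection{Schemes for General Protocols}

Simulating a protocol by exchanging the inputs can make it exponentially longer. The second open problem of~\cite{GZ23} asks whether adaptive termination can beat $\frac14$ for every protocol while increasing the length by only a constant factor. It can.

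\begin{theorem}\label{thm:general}
For every $\epsilon>0$, every noiseless binary protocol with $n$ rounds can be simulated in the full termination model with $O_\epsilon(n)$ rounds, an alphabet of size $O_\epsilon(1)$, and resilience to a $\frac1{2+\sqrt2}-\epsilon$ fraction of errors.
\end{theorem}

\subsection{Summary of Results}

Figure~\ref{fig:summary} compares our bounds with the earlier ones.

\begin{figure}[h!]
\centering
\begin{tabular}{lllll}
\toprule
&\multicolumn{2}{c}{\textbf{Protocol}}&\multicolumn{2}{c}{\textbf{Impossibility Bound}}\\
\textbf{Task}&Before&This paper&Before&This paper\\
\midrule
Message exchange&$0.2929$~\cite{GZ23}&$1/3$&$0.358$~\cite{GZ23}&$1/3$\\
\addlinespace
Linear-length simulation&$1/4$~\cite{BR11}&$0.2929$&$0.358$~\cite{GZ23}&$1/3$\\
\bottomrule
\end{tabular}
\caption{Error resilience in the full termination model over a large alphabet}
\label{fig:summary}
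\end{figure}

\subsection{Open Problems and Discussion}

Our bounds meet for message exchange, but not for linear-length simulation. The protocol of Theorem~\ref{thm:lower} consists of long one-way messages, which leave no room to simulate a conversation with many alternations.

\begin{open}
Can every protocol be simulated in the full termination model with linear length and resilience $\frac13-\epsilon$?
\end{open}

In the \emph{speaker termination} model of~\cite{AGS16}, a party may listen after the last message without adding to the budget. There the threshold lies between $0.3625$~\cite{GZ23} and $\frac12$~\cite{AGS16}. We do not improve these bounds, although Theorem~\ref{thm:upper} widens the known gap between the two models.

\begin{open}
What is the optimal error resilience in the speaker termination model?
\end{open}

\subsection{Related Work}

\paragraph{Adaptive Termination.}
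Our work builds on~\cite{AGS16} and~\cite{GZ23}. Shortening a reply according to the noise observed so far is due to~\cite{AGS16}. Two further ideas come from the protocols of~\cite{GZ23}: Bob tells Alice his guess for her input, and a listener leaves once it can certify enough corruption. Alternating between the messages of two inputs is a standard attack~\cite{BR11,AGS16}. Splicing an early termination of one party with a late termination of the other is the idea behind the $0.358$ bound of~\cite{GZ23}.

\paragraph{Adaptive Order of Speaking.}
A separate line of work fixes the length and lets each party choose whether to speak or listen~\cite{GHS14,EKS20}. Efremenko, Kol and Saxena~\cite{EKS21} showed that the threshold for message exchange in that model is $\frac5{16}$.

\paragraph{List Decoding.}
Theorem~\ref{thm:general} uses the list-decodable interactive codes of Braverman and Efremenko~\cite{BE17}. It follows the template of Ghaffari and Haeupler~\cite{GH14}, who run a list decoder repeatedly, transmit the accumulated candidates, and take a plurality vote. Our contribution there is the schedule and the termination rules.

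\subsection{Outline}

Section~\ref{sec:overview} sketches the arguments and Section~\ref{sec:model} defines the model. Section~\ref{sec:main} proves Theorems~\ref{thm:lower} and~\ref{thm:upper}. Section~\ref{sec:general} proves Theorem~\ref{thm:general}.

\section{Technical Overview}\label{sec:overview}

\subsection{The Protocol (Theorem~\ref{thm:lower})}

Alice is given $N$ rounds, then Bob $2N$, then Alice $3N$. At time $3N$ Bob has owned two thirds of the rounds, which is what Alice needs to decode at noise rate $\frac13$. At time $6N$ the same holds with the roles reversed. The difficulty is that one party may decode incorrectly and leave, while the other stays and so increases the budget.

For example, with $N$ corruptions the adversary can make Alice leave at time $3N$ with the wrong answer. If Bob knows that at least $p$ symbols of the first message were corrupted, he can afford to listen to her silence for $3p$ more rounds, and no longer. This helps only if $p$ is large, so we give Bob two modes.

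If every candidate for $x$ but one would require at least $\frac23N$ corruptions, Bob commits to that candidate. He sends a reply whose length depends on the noise, and leaves. Otherwise he knows that $p>\frac13N$, and he stays for the third message. In both modes he announces his guess and his stopping time.

The second mode leaves one gap. By faking Alice's silence, the adversary can make Bob leave with a wrong guess at a cost of about $N+2p$. This is at least $\frac53N$, but it may be less than the $2N$ that is available if Alice keeps speaking until time $6N$. We close the gap by treating Alice's inputs asymmetrically: \emph{if Bob's announced guess is wrong, Alice stops by time $5N$}. If the guess is right, she may continue until $6N$. We show that this earlier stop does not give the adversary a new attack.

\subsection{The Impossibility Bound (Theorem~\ref{thm:upper})}

Let $b(s)$ be the number of Bob's rounds among the first $s$. We ask whether Bob can ever terminate at a time $B$ with $s\le B<3b(s)-s$ for some $s$. Informally, this means that he leaves soon after owning more than two thirds of the rounds.

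If he cannot, the adversary confuses Alice between two of Bob's inputs. She alternates between the two Bobs until one of them terminates. After that she keeps his execution just within budget and places the remaining corruptions in the other execution, which is guaranteed to last long enough to pay for them.

If he can, then at time $s$ it is cheap to have overwritten everything Alice said. From that point on, the adversary confuses Bob between two new inputs for Alice. Either this attack is within budget, or it keeps one of the two Alices speaking for a long time. In the second case the adversary combines this Alice with the Bob who leaves at time $B$.

\subsection{General Protocols (Theorem~\ref{thm:general})}

The parties first speak equally often and repeatedly run a list-decodable simulation. This phase is long enough that spoiling every run would use the largest budget the adversary can ever have. After one successful run, every uncorrupted symbol is a vote for the true transcript. Bob then speaks alone, and finally Alice speaks alone. Each party chooses when to stop from the number of votes for its second most popular transcript.

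\section{Model Definitions}\label{sec:model}

As in~\cite{GZ23}, all protocols are deterministic. \emph{Time $t$} is the moment just after round $t$.

\begin{definition}[Full Termination Model~\cite{GZ23}]
A protocol has an alphabet $\Sigma$, a finite maximum number of rounds, and a fixed speaker for each round. A party's actions depend on its input and on the symbols it has received. A party that \emph{terminates at time $T$} takes part in rounds $1,\dots,T$ and then gives its output. In its later rounds the symbol $\emptyset\notin\Sigma$ is sent. The adversary may \emph{corrupt} any round by replacing its symbol with another element of $\Sigma\cup\{\emptyset\}$.

The \emph{length} $R$ of an execution is the later of the two termination times, and $E$ denotes the number of corrupted rounds among the first $R$. The execution \emph{fails} if some party's output is wrong. The protocol is \emph{resilient to an $\alpha$ fraction of errors} if no failing execution has $E\le\alpha R$.
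\end{definition}

In message exchange, the correct outputs are $y$ for Alice and $x$ for Bob. In a simulation of a noiseless protocol $\pi_0$, both parties must output the transcript of $\pi_0$ on their inputs.

\section{Error Resilience in the Full Termination Model}\label{sec:main}

\subsection{$1/3$ Construction}

We first use an alphabet so large that an entire message is one symbol. Section~\ref{sec:alphabet} reduces its size to a constant.

Let $N$ be a positive multiple of $3$. Alice owns the \emph{first block} of rounds $(0,N]$, Bob owns the \emph{second block} $(N,3N]$, and Alice owns the \emph{third block} $(3N,6N]$. The parties terminate only at times divisible by $3$, and $\tau$ always denotes such a time.

In the second and third blocks, a \emph{message} is a triple $\mu=(v,g,S)$. Its \emph{value} $v\in\{0,1\}^n$ is the sender's input, $g\in\{0,1\}^n$ is the sender's guess for the receiver's input, and $S$ is its \emph{stopping time}.
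\begin{itemize}
\item In the second block, either $S$ is a multiple of $3$ in $[2N,3N]$ and the message is \emph{short}, or $S=\infty$ and the message is \emph{long}.
\item In the third block, $S$ is a multiple of $3$ in $[3N,6N]$.
\end{itemize}
To \emph{send} $\mu$ is to transmit the symbol $\mu$ in every round of the block up to round $S$, with $\emptyset$ in the remaining rounds. For each possible message $\mu$, the receiver lets $d_\tau(\mu)$ be the number of rounds of the block, up to time $\tau$, in which the received symbol differs from what sending $\mu$ would produce.

The protocol assigns to each message with finite $S$ a \emph{cost} $c_\tau(\mu)$. We will see that the cost of the true message is a lower bound on the number of corruptions. We use the following terms.
\begin{itemize}
\item A message is \emph{mistaken} if $g$ is not the receiver's input.
\item At time $\tau$ it is \emph{stopped} if $S\le\tau$, and \emph{running} otherwise.
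\item It is \emph{critical} at time $\tau$ if it is stopped and $c_\tau(\mu)\le\tau/3$.
\item The receiver has an \emph{alarm} at time $\tau$ if some critical message is mistaken, or if two critical messages have different values.
\end{itemize}

\begin{protocol}{Protocol 1: Scheme with Resilience $1/3$ in the Full Termination Model}
\begin{enumerate}
\item Alice transmits $x$ in every round of the first block.

\item For each $v$, let $e(v)$ be the number of rounds of the first block in which Bob did not receive $v$. Let $\hat x$ minimize $e$, and let $r=\min_{v\ne\hat x}e(v)$.

If $r\ge\frac23N$, Bob sends the short message $(y,\hat x,3r)$, terminates at time $3r$, and outputs $\hat x$. Otherwise he sends the long message $(y,\hat x,\infty)$ and goes to Step 5.

\item Alice gives each short message $\mu=(v,g,S)$ the cost $c_\tau(\mu)=\kappa(\mu)+d_\tau(\mu)$, where
\[
\kappa(\mu)=\begin{cases}S/3&\text{if $\mu$ is mistaken},\\ N-S/3&\text{otherwise}.\end{cases}
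\]
If she has an alarm at some $\tau\in[2N,3N]$, she terminates at the first such time. She outputs the value $\hat y$ of a critical message of least cost.

\item Otherwise, let $\hat y$ be the common value of the messages that are critical at time $3N$. If there are none, let $\hat y$ be the value of a long message minimizing $d_{3N}$. Let $S_A$ be the least of the following numbers:
\begin{enumerate}
\item[(a)] $6N$;
\item[(b)] $3c_{3N}(\mu)$, for each short $\mu$ that is mistaken or has value other than $\hat y$;
\item[(c)] $3d_{3N}(\mu)$, for each long $\mu$ with value other than $\hat y$;
\item[(d)] $5N$, if some mistaken long $\mu$ has $d_{3N}(\mu)<N$.
\end{enumerate}
Alice sends $(x,\hat y,S_A)$, terminates at time $S_A$, and outputs $\hat y$.

\item Bob gives each third-block message $\nu=(v,g,S)$ the cost $c_\tau(\nu)=e(v)+\lambda(\nu)+d_\tau(\nu)$, where
\[
\lambda(\nu)=\begin{cases}
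S/3&\text{if $\nu$ is mistaken},\\
0&\text{if $\nu$ is not mistaken, $v\ne\hat x$ and $S=5N$},\\
N&\text{if $\nu$ is not mistaken, $v\ne\hat x$ and $S>5N$},\\
2N-S/3&\text{otherwise}.
\end{cases}
\]
He terminates at the first $\tau\in[3N,6N]$ at which he has an alarm, or at $\tau=6N$ if there is none. Call $\nu$ \emph{plausible} if $c_\tau(\nu)<\max(\tau,S)/3$ at that time. Bob outputs the value of a plausible message, or an arbitrary string if no message is plausible.
\end{enumerate}
\end{protocol}

\begin{theorem}\label{thm:ideal}
Every failing execution of Protocol 1 has $E\ge R/3$.
\end{theorem}

We start with some elementary facts. Let $\mu$ and $\mu'$ be distinct messages, with stopping times $S$ and $S'$, for the block that begins after time $t_0$. Sending them produces different symbols in every round up to $\max(S,S')$. So for $\tau$ within the block,
\begin{equation}\label{eq:two}
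d_\tau(\mu)+d_\tau(\mu')\ge\min\bigl(\tau,\max(S,S')\bigr)-t_0 .
\end{equation}
Suppose both are stopped at time $\tau$, and a running message $\mu''$ has been received in $z$ rounds so far. These rounds count against both $\mu$ and $\mu'$, so
\begin{equation}\label{eq:three}
d_\tau(\mu)+d_\tau(\mu')\ge\max(S,S')-t_0+z,
\qquad d_\tau(\mu'')=\tau-t_0-z .
\end{equation}
Costs are integers and do not decrease with time. Hence
\begin{equation}\label{eq:back}
\text{if $S<\tau$ and $c_\tau(\mu)<\tau/3$, then $\mu$ was critical at time $\tau-3$.}
\end{equation}
Every short message has $\kappa(\mu)\ge N-S/3$. Call a third-block message \emph{exceptional} if it falls under the second case in the definition of $\lambda$. Every other third-block message has $\lambda(\nu)\ge2N-S/3$.

Step 4 is well defined, because $S_A\ge3N$. Indeed, Alice has no alarm at time $3N$, so the messages in (b) are not critical and have cost above $N$. For a message $\mu$ in (c), let $\hat\mu$ be a message that determined $\hat y$. Then $d_{3N}(\mu)+d_{3N}(\hat\mu)\ge2N$ by~\eqref{eq:two}, and $d_{3N}(\hat\mu)$ is at most $N$ or at most $d_{3N}(\mu)$. Either way $d_{3N}(\mu)\ge N$.

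If Alice terminates in Step 3, we define $S_A=3N$. In all cases her behavior in the third block is then that of sending $\nu^*=(x,\hat y,S_A)$. We write $\mu^*$ for the message that Bob sends.

\begin{lemma}\label{lem:alarm}
If Alice has an alarm at time $\tau$, then every second-block message $\mu$ that is running at time $\tau$ has $d_\tau(\mu)\ge N$.
\end{lemma}

\begin{proof}
Suppose a mistaken message $\mu_0$ with stopping time $S_0$ is critical. Then $d_\tau(\mu_0)\le(\tau-S_0)/3$, so~\eqref{eq:two} gives
\[
d_\tau(\mu)\ge\tau-N-\frac{\tau-S_0}3\ge S_0-N\ge N .
\]
Otherwise two messages with different values are critical. Let $S$ be the larger of their stopping times, and let $z$ count the rounds in which $\mu$ was received. Adding the two costs and using~\eqref{eq:three},
\[
\frac{2\tau}3\ge2\Bigl(N-\frac S3\Bigr)+S-N+z=N+\frac S3+z .
\]
Hence $d_\tau(\mu)=\tau-N-z\ge(\tau+S)/3\ge N$.
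\end{proof}

\begin{lemma}\label{lem:short}
If $\mu^*$ is short and the execution fails, then $E\ge R/3$.
\end{lemma}

\begin{proof}
Write $\mu^*=(y,\hat x,S_B)$, where $S_B=3r$. The first block contains exactly $e(x)$ corruptions. If $\hat x\ne x$, then $e(x)\ge r$. If $\hat x=x$, then $e(x)\ge N-r$, because $e(v)+e(v')\ge N$ for distinct $v,v'$. In both cases $e(x)\ge\kappa(\mu^*)$, so $E\ge c_\tau(\mu^*)$ for every $\tau\le\min(R,3N)$ in the second block. Since the execution fails, $\mu^*$ is mistaken or $y\ne\hat y$.

If Alice reaches Step 4, then rule (b) gives $R=S_A\le3c_{3N}(\mu^*)\le3E$.

Suppose instead that she terminates in Step 3 at time $\tau$. If $S_B>\tau$, Lemma~\ref{lem:alarm} gives $E\ge N\ge S_B/3=R/3$. So let $S_B\le\tau=R$, and assume for contradiction that $c_\tau(\mu^*)<\tau/3$.

If $\mu^*$ is mistaken, its cost is at least $S_B/3$, so $S_B<\tau$. By~\eqref{eq:back}, Alice would have had an earlier alarm.

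Otherwise $y\ne\hat y$. The message $\hat\mu$ that determined $\hat y$ has $c_\tau(\hat\mu)\le c_\tau(\mu^*)<\tau/3$. If both messages stopped before $\tau$, then~\eqref{eq:back} again gives an earlier alarm. So one of them stops exactly at $\tau$, and~\eqref{eq:two} gives
\[
c_\tau(\hat\mu)+c_\tau(\mu^*)\ge2\Bigl(N-\frac\tau3\Bigr)+\tau-N=N+\frac\tau3\ge\frac{2\tau}3 .
\]
This is a contradiction.
\end{proof}

For a long message we need two lemmas. The first justifies the definition of $\lambda$.

\begin{lemma}\label{lem:credit}
If $\mu^*$ is long, then the second block contains at least $\lambda(\nu^*)$ corruptions.
\end{lemma}

\begin{proof}
If Alice terminates in Step 3, then $\lambda(\nu^*)=N$ and Lemma~\ref{lem:alarm} applies to $\mu^*$. Otherwise, the number of corruptions in the second block is $D=d_{3N}(\mu^*)$. We go through the four cases in the definition of $\lambda$.

If $\hat y\ne y$, rule (c) gives $D\ge S_A/3$. If $\nu^*$ is exceptional, there is nothing to prove. If $x\ne\hat x$ and $S_A>5N$, then $\mu^*$ is mistaken and rule (d) did not apply, so $D\ge N$.

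In the last case $\hat y=y$, and we must show that $D\ge2N-S_A/3$. Consider a rule that attains the minimum $S_A$. For (a) the claim is trivial. For (b) or (c), there is a message $\mu\ne\mu^*$ with $d_{3N}(\mu)\le S_A/3$, and the claim follows from~\eqref{eq:two}. For (d), we have $S_A=5N$, and so $x=\hat x$ because $\nu^*$ is not exceptional. The mistaken message in (d) is then different from $\mu^*$, and~\eqref{eq:two} gives $D>N$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $\mu^*$ is long, then all plausible messages have the same value.
\end{lemma}

\begin{proof}
Let $\tau$ be Bob's termination time. All costs, and the words stopped, running and critical, refer to this time.

Since $\mu^*$ is long, $e(\hat x)\le r<\frac23N$. Also $e(\hat x)\ge N-r>\frac13N$. The values of $e$ on two distinct strings sum to at least $N$, and on three distinct strings to at least $2N$. Therefore
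\begin{equation}\label{eq:e}
\begin{gathered}
e(v)>\tfrac13N\ \text{ for all }v,\qquad e(v)\ge\tfrac12N\ \text{ for }v\ne\hat x,\\
e(v)+e(v')>\tfrac43N\ \text{ for distinct }v,v'\ne\hat x .
\end{gathered}
\end{equation}

For $\nu=(v,g,S)$, put $P(\nu)=e(v)+d_\tau(\nu)$, so that $c_\tau(\nu)=P(\nu)+\lambda(\nu)$. If $\nu$ and $\nu'$ have different values and one of them is running, then~\eqref{eq:two} gives
\begin{equation}\label{eq:P}
P(\nu)+P(\nu')\ge N+(\tau-3N)=\tau-2N .
\end{equation}
A plausible message has $P(\nu)<2N$. If its value is not $\hat x$, it even has $P(\nu)<\frac53N$. This is immediate for a running message with $S\le5N$, and for $S>5N$ it holds because $\lambda(\nu)\ge N$. (We only use the bound $\frac53N$ for running messages, and claim it only for those.)

Next let $\nu_1,\nu_2$ be stopped messages with different values, and let $S$ be the larger of their stopping times. Let $z$ be either $0$ or the number of rounds in which some fixed running message was received. We claim that
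\begin{equation}\label{eq:pair}
c_\tau(\nu_1)+c_\tau(\nu_2)\ge
\begin{cases}
2N+S/3+z&\text{if neither is exceptional},\\
2S/3+z&\text{in every case}.
\end{cases}
\end{equation}
By~\eqref{eq:two} and~\eqref{eq:three}, the $d_\tau$ terms contribute at least $S-3N+z$. If neither message is exceptional, the $e$ and $\lambda$ terms contribute at least $N+2(2N-S/3)$. This gives the first bound, which implies the second because $S\le6N$. If exactly one is exceptional, they contribute at least $N+(2N-S/3)$, which gives the second bound. If both are exceptional, then $S=5N$ and~\eqref{eq:e} shows that they contribute at least $\frac43N$. The total is then at least $\frac{10}3N+z=2S/3+z$.

We now prove three statements.

\medskip\noindent
\emph{(i) Any two stopped plausible messages have the same value.}
Suppose their values differ. Both have cost below $\tau/3$, so by~\eqref{eq:pair} both stopped before $\tau$. By~\eqref{eq:back}, Bob would have had an alarm at time $\tau-3$.

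\medskip\noindent
\emph{(ii) If two critical messages have different values, then no running message is plausible.}
Let $\nu_1,\nu_2$ be the critical messages, let $S$ be the larger of their stopping times, and let $\nu$ be running. We show that $P(\nu)\ge2N$.

Suppose $S\ge5N$. By~\eqref{eq:pair}, the message $\nu$ was received in at most $2(\tau-S)/3$ rounds. Hence
\[
d_\tau(\nu)\ge\tau-3N-\frac{2(\tau-S)}3\ge S-3N\ge2N .
\]
Suppose $S<5N$. Then neither $\nu_1$ nor $\nu_2$ is exceptional, and~\eqref{eq:pair} gives $2\tau/3\ge2N+S/3$. One of the two, say $\nu_1$, has a value different from that of $\nu$. It satisfies $P(\nu_1)\le\tau/3-(2N-S/3)$. By~\eqref{eq:P}, $P(\nu)\ge2\tau/3-S/3\ge2N$.

\medskip\noindent
\emph{(iii) If a mistaken message $\nu_0$ with value $v_0$ is critical, then every running plausible message has value $v_0$.}
We have $\lambda(\nu_0)\ge N$, so $\tau\ge3N+3P(\nu_0)$. If $\nu$ is running and has value $v\ne v_0$, then~\eqref{eq:P} gives
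\[
P(\nu)\ge\tau-2N-P(\nu_0)\ge N+2P(\nu_0)\ge N+2e(v_0).
\]
Now apply~\eqref{eq:e}. If $v=\hat x$, then $v_0\ne\hat x$ and $P(\nu)\ge2N$. If $v\ne\hat x$, then $P(\nu)>\frac53N$. In neither case is $\nu$ plausible.

\medskip
To finish, suppose two plausible messages $\nu,\nu'$ have different values. By (i), one of them is running, say $\nu$. Then $\tau<6N$, so Bob has an alarm at time $\tau$. By (ii), all critical messages have the same value $v_0$, so the alarm comes from a mistaken message with that value. By (iii), $\nu$ has value $v_0$. Thus $\nu'$ has a different value, and by (iii) it is stopped. A stopped plausible message is critical, so $\nu'$ has value $v_0$ after all. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
By Lemma~\ref{lem:short}, we may assume that $\mu^*$ is long. Let $\tau$ be Bob's termination time, so that $R=\max(\tau,S_A)$. The three blocks contain at least $e(x)$, $\lambda(\nu^*)$ and $d_\tau(\nu^*)$ corruptions by time $\tau$, the middle bound being Lemma~\ref{lem:credit}. Hence $E\ge c_\tau(\nu^*)$.

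If Bob's output is wrong, then $\nu^*$ is not plausible, by Lemma~\ref{lem:unique}. This says that $c_\tau(\nu^*)\ge R/3$.

If Alice's output is wrong, then $\nu^*$ is mistaken, so $c_\tau(\nu^*)\ge S_A/3$. If we had $c_\tau(\nu^*)<\tau/3$, then $S_A<\tau$, and by~\eqref{eq:back} Bob would have had an earlier alarm. So again $c_\tau(\nu^*)\ge R/3$.
\end{proof}

\subsection{Reducing the Alphabet Size}\label{sec:alphabet}

We replace each repeated symbol by a codeword. Since a party may terminate in the middle of a block, decoding must be done one symbol at a time. The next lemma does this using the standard counting argument for list decoding.

\begin{lemma}\label{lem:code}
For $0<\gamma<1$ and $C\ge1$, there is an alphabet $\Sigma$ of size $2^{O(C/\gamma^2)}$ with the following property. For every $K\ge1$ and every set $\mathcal M$ of at most $2^{CK}$ messages, there is a code $\ECC:\mathcal M\to\Sigma^K$ and a decoder. The decoder maps $w\in(\Sigma\cup\{\emptyset\})^K$ to $w'\in(\mathcal M\cup\{\emptyset,\bot\})^K$, so that:
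\begin{enumerate}
\item $w'_i$ depends only on $w_1,\dots,w_i$, and $w'_i=\emptyset$ whenever $w_i=\emptyset$;
\item for each $\mu\in\mathcal M$, at most $2\gamma K$ indices $i$ have $w_i=\ECC(\mu)_i$ and $w'_i\ne\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=|\Sigma|=2^{\lceil2(C+1)/\gamma^2\rceil}$. At most $2^Kq^{K-\gamma^2K/2}\le q^K2^{-CK}$ words agree with a given word in more than $\gamma^2K/2$ places. So we can greedily choose codewords such that any two agree in at most $\gamma^2K/2$ places.

Fewer than $2/\gamma$ codewords agree with $w$ in $\gamma K$ or more places. Otherwise, inclusion--exclusion on $\ell=\lceil2/\gamma\rceil$ of them would give
\[
K\ge\ell\gamma K-\binom\ell2\frac{\gamma^2K}2=\ell\gamma K\Bigl(1-\frac{(\ell-1)\gamma}4\Bigr)>K .
\]

Fix an order on $\mathcal M$. When $w_i\ne\emptyset$, let $w'_i$ be the first message whose codeword agrees with $w$ at position $i$ and in at least $\gamma K$ of the first $i$ positions. If there is none, let $w'_i=\bot$. A message $\mu$ loses fewer than $\gamma K$ positions before it reaches this threshold. After that, it loses position $i$ only to one of fewer than $2/\gamma$ other messages, whose codeword agrees with $\ECC(\mu)$ at $i$. This happens at most $(2/\gamma)(\gamma^2K/2)=\gamma K$ times.
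\end{proof}

Suppose a party has $K$ rounds in which it repeats one message $\mu$ until it terminates. It can transmit the successive symbols of $\ECC(\mu)$ instead, and the receiver can act on the decoded symbols, treating $\bot$ as a symbol that equals no message. Every execution of the new protocol then induces an execution of the old one. The outputs and termination times are the same, and there are at most $2\gamma K$ additional corruptions.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $N=3n$ and $\gamma=\epsilon/7$, where we may assume $\epsilon<1$. Each block of Protocol 1 has at least $N$ rounds and at most $2^{2n}(N+2)\le2^{2N}$ possible messages. Encode each block using Lemma~\ref{lem:code} with $C=2$. The induced execution has at most $12\gamma N$ additional corruptions, and $R\ge2N$ always holds. By Theorem~\ref{thm:ideal}, a failing execution has
\[
E\ge R/3-12\gamma N\ge\bigl(\tfrac13-6\gamma\bigr)R>\bigl(\tfrac13-\epsilon\bigr)R .\qedhere
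\]
\end{proof}

\subsection{Upper Bound on Resilience}

We prove a bound that holds over every alphabet, and deduce Theorem~\ref{thm:upper} from it.

\begin{theorem}\label{thm:attack}
Every message exchange protocol in which Alice has at least three possible inputs and Bob has at least two has a failing execution with $E\le R/3+\frac12$.
\end{theorem}

Let $a(t)$ and $b(t)$ be the numbers of Alice's and Bob's rounds among the first $t$. Call the protocol \emph{hasty} if, for some input and some sequence of received symbols, Bob terminates at a time $B$ satisfying
\[
s\le B<3b(s)-s\qquad\text{for some }s .
\]
Theorem~\ref{thm:attack} follows from the next two lemmas.

\begin{lemma}
Theorem~\ref{thm:attack} holds for protocols that are not hasty.
\end{lemma}

\begin{proof}
We build two executions, on inputs $(x,y_1)$ and $(x,y_2)$ with $y_1\ne y_2$, in which Alice receives the same symbols. One of them must fail, so it suffices to bound the corruptions in both.

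Alice's rounds are never corrupted. Consider a round of Bob's in which Alice and at least one of the two Bobs have not terminated. The adversary delivers the symbol sent by one of the Bobs, and \emph{charges} the round to the other execution. Bob's remaining rounds need no corruption, since either Alice has left or both Bobs send $\emptyset$. So the corruptions in each execution are at most its charges.

The adversary charges the two executions alternately until one of the Bobs terminates. Name the inputs so that this is the Bob holding $y_1$, and let $B_1\le B_2$ be the two termination times. Taking $s=B_1$ in the definition of hasty shows that $b(B_1)\le\frac23B_1$. Thus by time $B_1$ each execution has at most $B_1/3+\frac12$ charges.

A later round $t$ is charged to the first execution if its total would then be at most $t/3+\frac12$. Otherwise it is charged to the second. Rounds are charged only while Alice is present, so the first execution has $E\le R/3+\frac12$.

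If the second execution is never charged after time $B_1$, it satisfies the same bound. Otherwise, let $s\le B_2$ be the last round charged to it, and let $k$ be the number of charges to the first execution by then. The rule gives $k+1>s/3+\frac12$. So the total charge to the second execution is at most
\[
b(s)-k<b(s)-\frac s3+\frac12\le\frac{B_2}3+\frac12 ,
\]
where the last step uses that the protocol is not hasty. The second execution has length at least $B_2$, which completes the proof.
\end{proof}

\begin{lemma}
Theorem~\ref{thm:attack} holds for hasty protocols.
\end{lemma}

\begin{proof}
Suppose that Bob, holding $y$ and receiving the sequence $u$, terminates at a time $B$ with $s\le B<3b(s)-s$. Put $D=3b(s)-2s$. Then
\[
0\le B-s<D\qquad\text{and}\qquad s=3a(s)+D .
\]
Choose distinct inputs $x_1,x_2$ that both differ from Bob's output on $u$.

We first build two executions, on inputs $(x_1,y)$ and $(x_2,y)$, in which Bob receives the same symbols. Bob's rounds are never corrupted. Up to time $s$ he receives what $u$ prescribes. After that, until he terminates, he alternately receives the symbol sent by the first Alice and the symbol sent by the second.

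Let $B'\ge s$ be his termination time, and let $A_1,A_2$ be those of the two Alices. Define
\[
t=\max\bigl(s,\ \min(B',\max(A_1,A_2))\bigr),\qquad \alpha=a(t)-a(s),\qquad \beta=b(t)-b(s).
\]
No corruption is needed after time $t$, since either Bob has left or both Alices send $\emptyset$. So each execution has at most $a(s)+\alpha/2+\frac12$ corruptions. Each has length at least $B'\ge t$, and one of them fails. We are therefore done unless
\[
a(s)+\frac\alpha2>\frac t3=\frac{3a(s)+D+\alpha+\beta}3,
\qquad\text{that is,}\qquad \alpha>2D+2\beta .
\]

Assume this inequality. Then $t>s$, so one of the Alices terminates at time $t$ or later. Say she holds $x_1$. Consider a third execution, on inputs $(x_1,y)$. Bob receives $u$ until he terminates. Up to time $t$, Alice receives what she received in the first execution. No other rounds are corrupted.

Bob terminates at time $B$ with the wrong output, and Alice does not terminate before time $t$. Up to time $s$, Bob sends the same symbols as in the first execution, so at most $\beta$ of his rounds are corrupted. At most $a(B)\le a(s)+B-s$ of Alice's rounds are corrupted. Hence $E<a(s)+D+\beta$, while
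\[
R\ge t=3a(s)+D+\alpha+\beta>3\bigl(a(s)+D+\beta\bigr).
\]
So this execution fails and has $E<R/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Run the first two rounds without noise. In each round, restrict the speaker's inputs to a largest subset on which the same symbol is sent. Each party keeps at least $2^n/(|\Sigma|+1)^2\ge4$ inputs, and the first two rounds are identical on all remaining pairs of inputs.

If a party terminates by time $2$ on one of its remaining inputs, then some execution fails without any corruption. Otherwise, the rounds after the second form a message exchange protocol for the remaining inputs. Theorem~\ref{thm:attack} then gives a failing execution of the original protocol with $E\le(R-2)/3+\frac12<R/3$.
\end{proof}

\section{Simulating General Protocols}\label{sec:general}

Let $\pi_0$ be a noiseless binary protocol with $n$ rounds. A transcript is \emph{consistent} with a party's input if each of that party's bits is the one it would send after the preceding bits. The true transcript $z^*$ is the only one consistent with both inputs. We use the following result.

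\begin{theorem}[Braverman and Efremenko~\cite{BE17}]\label{thm:BE}
For every $\gamma>0$ and every $\pi_0$, there is a non-adaptive protocol over an alphabet of size $O_\gamma(1)$ in which each party speaks in $K=\Theta_\gamma(n)$ rounds and outputs a list of $O_\gamma(1)$ transcripts. If at most a $\frac12-\gamma$ fraction of the $2K$ rounds is corrupted, then both lists contain $z^*$.
\end{theorem}

Fix a small $\gamma>0$, and set
\[
\delta=\frac1{2+\sqrt2},\quad m=\lceil1/\gamma\rceil,\quad N=mK,\quad M=\lceil\sqrt2N\rceil,\quad B=N+M,\quad A=B+N .
\]
These parameters satisfy
\begin{equation}\label{eq:params}
2\delta B\le M,\qquad \delta A\le N+1,\qquad 1\le K\le\gamma N .
\end{equation}

Each party keeps a \emph{pool} of transcripts, which is initially empty. As before, we first let a whole pool fit in one symbol. A received pool is a \emph{vote} for a transcript $z$ if $z$ is its only member that is consistent with the receiver's input. A party's \emph{leader} is a transcript for which it has received the most votes. Its \emph{runner-up count} is the largest number of votes it has received for any other transcript.

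\begin{protocol}{Protocol 2: Simulation with Resilience $\frac1{2+\sqrt2}-\epsilon$}
\begin{enumerate}
\item The first $2N$ rounds consist of $m$ epochs. In each epoch the parties run the protocol of Theorem~\ref{thm:BE} from the beginning, and attach their current pool to every symbol they send. At the end of the epoch, each party adds to its pool the transcripts on its list that are consistent with its own input.
\item Bob transmits his pool in each of the rounds $(2N,B]$.
\item Let $w_A$ be Alice's runner-up count at time $B$, and let
\[
S=\min\bigl(A,\lfloor(M-w_A)/\delta\rfloor\bigr).
\]
Alice owns the rounds $(B,A]$. She transmits her pool until time $S$, then terminates and outputs her leader.
\item Bob terminates at the first time $T\ge B$ at which his runner-up count is at most $T-B$. He outputs his leader.
\end{enumerate}
\end{protocol}

Alice listens in $M$ rounds, so $w_A\le M/2$, and~\eqref{eq:params} gives $S\ge B$. By time $A$, Bob has listened in at most $2N$ rounds, so his runner-up count is at most $N$. Hence $T\le A$. Let $w_B$ be his runner-up count at time $T$. This count is an integer that never decreases, so the minimality of $T$ gives $T=B+w_B$. Together with~\eqref{eq:params} and $2\delta\le1$, this yields
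\begin{equation}\label{eq:T}
M+w_B\ge2\delta T .
\end{equation}

\begin{lemma}\label{lem:general}
Every failing execution of Protocol 2 has $E\ge\delta R-4\gamma N$.
\end{lemma}

\begin{proof}
Here $R=\max(S,T)\le A$. Call an epoch \emph{good} if it contains at most $(1-2\gamma)K$ corruptions. If no epoch is good, then $E\ge(1-2\gamma)N$, and the claim follows from~\eqref{eq:params}.

Otherwise, let epoch $j$ be the first good one, and put $\eta=3\gamma N$. The earlier epochs contain at least $(j-1)(1-2\gamma)K\ge jK-\eta$ corruptions. After epoch $j$, both pools contain $z^*$.

Every member of a party's pool is consistent with that party's input. So an uncorrupted pool is never a vote for a false transcript, and after epoch $j$ it is always a vote for $z^*$. At least one of a party's two most popular transcripts is false, and therefore
\begin{equation}\label{eq:votes}
E\ge w_A+w_B .
\end{equation}

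Suppose Alice's output is wrong. Then she received at most $w_A$ votes for $z^*$. Bob speaks in $M-jK$ rounds after epoch $j$, so
\[
E\ge(jK-\eta)+(M-jK-w_A)=M-w_A-\eta\ge\delta S-\eta .
\]
Averaging the bound $E\ge M-w_A-\eta$ with~\eqref{eq:votes}, and using~\eqref{eq:T}, also gives
\[
E\ge(M+w_B)/2-\eta\ge\delta T-\eta .
\]
Thus $E\ge\delta R-\eta$.

Suppose Bob's output is wrong. Then he received at most $w_B$ votes for $z^*$. If $S\ge T$, Alice speaks in $N-jK+w_B$ rounds between the end of epoch $j$ and time $T$. Hence $E\ge N-\eta\ge\delta R-1-\eta$, which suffices by~\eqref{eq:params}. If $S<T$, then $S<A$, so the definition of $S$ gives $\delta T\ge\delta(S+1)>M-w_A$. By~\eqref{eq:votes} and~\eqref{eq:T},
\[
E\ge w_A+w_B>M+w_B-\delta T\ge\delta T=\delta R .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $\epsilon<1$, and we take $\gamma=\epsilon/7$. A pool has $O_\gamma(1)$ members, so there are $2^{O_\gamma(n)}$ possible pools. A party transmits one fixed pool during its rounds of each epoch, and likewise during Step 2 or Step 3. Each of these stretches has at least $K=\Theta_\gamma(n)$ rounds allotted to it. So we can encode the pool in each stretch using Lemma~\ref{lem:code} with $C=O_\gamma(1)$.

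The resulting protocol has an alphabet of size $O_\epsilon(1)$ and at most $A=O_\epsilon(n)$ rounds. The induced execution of Protocol 2 has at most $2\gamma A$ additional corruptions. Since $R\ge B\ge2N$ and $A\le2R$, Lemma~\ref{lem:general} shows that a failing execution has
\[
E\ge\delta R-4\gamma N-2\gamma A\ge(\delta-6\gamma)R>(\delta-\epsilon)R .\qedhere
\]
\end{proof}

\begin{thebibliography}{GHS14}

\bibitem[AGS16]{AGS16}
Shweta Agrawal, Ran Gelles, and Amit Sahai.
\newblock Adaptive protocols for interactive communication.
\newblock In \emph{ISIT}, pages 595--599, 2016. arXiv:1312.4182.

\bibitem[BE17]{BE17}
Mark Braverman and Klim Efremenko.
\newblock List and unique coding for interactive communication in the presence of adversarial noise.
\newblock \emph{SIAM Journal on Computing}, 46(1), 2017. Also FOCS 2014 and ECCC TR14-007.

\bibitem[BR11]{BR11}
Mark Braverman and Anup Rao.
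\newblock Towards coding for maximum errors in interactive communication.
\newblock In \emph{STOC}, pages 159--166, 2011.

\bibitem[EKS20]{EKS20}
Klim Efremenko, Gillat Kol, and Raghuvansh R. Saxena.
\newblock Interactive error resilience beyond $2/7$.
\newblock In \emph{STOC}, pages 565--578, 2020.

\bibitem[EKS21]{EKS21}
Klim Efremenko, Gillat Kol, and Raghuvansh R. Saxena.
\newblock Optimal error resilience of adaptive message exchange.
\newblock ECCC TR21-060, 2021.

\bibitem[GH14]{GH14}
Mohsen Ghaffari and Bernhard Haeupler.
\newblock Optimal error rates for interactive coding II: Efficiency and list decoding.
\newblock In \emph{FOCS}, 2014. arXiv:1312.1763.

\bibitem[GHS14]{GHS14}
Mohsen Ghaffari, Bernhard Haeupler, and Madhu Sudan.
\newblock Optimal error rates for interactive coding I: Adaptivity and other settings.
\newblock In \emph{STOC}, pages 794--803, 2014.

\bibitem[GZ23]{GZ23}
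Meghal Gupta and Rachel Yun Zhang.
\newblock On interactive coding schemes with adaptive termination.
\newblock arXiv:2309.04586 and ECCC TR23-131, 2023.

\bibitem[Sch96]{Sch96}
Leonard J. Schulman.
\newblock Coding for interactive communication.
\newblock \emph{IEEE Transactions on Information Theory}, 42(6):1745--1756, 1996.

\end{thebibliography}
\end{document}
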